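\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hull}{hull}
\numberwithin{equation}{section}

\title[Growth rates for the IPM equation in the plane]{A sharp growth rate and growth without symmetry for the incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that global solutions of the incompressible porous media (IPM) equation in $\R^2$ that are odd in $x_2$, with positive mass in the upper half-plane, have $\dot H^s$ norm at least $ct^{s/3}$ along a sequence of times, for every $s>0$. This improves the rate $t^{s/4}$ of Kiselev and Yao and removes their pointwise sign condition. The bound holds for renormalized weak solutions, and in that class it is attained when $s<1/3$. We also prove unbounded growth without any symmetry, for data that include Gaussians and a residual subset of the Schwartz space.
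\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible porous media (IPM) equation
\begin{equation}\label{ipm}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0,\qquad u+\nabla p=-(0,\rho)
\end{equation}
for a density $\rho$, velocity $u$ and pressure $p$ in the whole plane. Eliminating $p$ gives
\begin{equation}\label{bs}
u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi),\qquad \psi=(-\Delta)^{-1}\partial_1\rho=-\frac{x_1}{2\pi|x|^2}*\rho .
\end{equation}
We write $\HH=\{x_2>0\}$ for the upper half-plane.

The equation is locally well-posed in $H^k(\R^2)$ for $k>2$ \cite{CGO}. Kiselev and Yao \cite[Theorem 1.1]{KY} used the decay of the potential energy $\int x_2\rho\,dx$ to prove the following. If $0\not\equiv\rho_0\in C_c^\infty(\R^2)$ is odd in $x_2$ and nonnegative in $\HH$, and the solution stays smooth, then for all $s>0$
\begin{equation}\label{ky}
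\int_0^\infty\|\rho(t)\|_{\dot H^s}^{-4/s}\,dt<\infty,\qquad\text{hence}\qquad \limsup_{t\to\infty}t^{-s/4}\|\rho(t)\|_{\dot H^s}=\infty .
\end{equation}
They also treated the torus and the strip. Since then, the stability and instability of stratified states has been studied at sharp regularity \cite{Park,BJPW,BMN}. Finite time singularities have been constructed with a smooth force \cite{CMZ,ABC}, in wedges \cite{Dem}, and, in recent preprints of Dai \cite{Dai} and Zheng \cite{Zheng}, without force on the torus. These constructions use specially designed data. For a prescribed datum in $\R^2$, \eqref{ky} is the best lower bound that we know of.

Our approach is to replace the weight $x_2$ in the potential energy by two other weights. The weight $\tanh(x_2/R)$ shows that net mass needs a time of order $R^3$ to climb to height $R$, and it gives a localized dissipation bound that needs no symmetry. The weight $\log x_2$ gives a monotone quantity for odd solutions that can only change by $O(\log t)$, and whose dissipation forces horizontal spreading.

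Throughout the paper we assume
\begin{equation}\label{standing}
\rho_0\not\equiv0,\qquad \rho_0\in L^\infty(\R^2),\qquad (1+|x|)\rho_0\in L^1(\R^2).
\end{equation}
A \emph{smooth solution} means one that is continuous in time with values in $H^3(\R^2)$. As in \cite{KY}, the results for smooth solutions are alternatives: either the solution breaks down in finite time, or it grows as stated.

\subsection{Small scale formation in the plane}

For a compact set $\Gamma\subset\R^2$, let $\hull\Gamma$ be the union of $\Gamma$ and the bounded components of its complement. We work in three scenarios. In the last two, $\rho_0$ is continuous and $\Gamma_n$ are compact connected subsets of $\{\rho_0\ne0\}$.

\smallskip
(A1) $\rho_0$ is odd in $x_2$, and $M:=\int_\HH\rho_0\,dx\ge0$.

(A2) There are a point $x_0$ with $\rho_0(x_0)\neq0$ and sets $\Gamma_n$ such that $x_0\in\hull\Gamma_n$ and $|\hull\Gamma_n|\to\infty$.

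(A3) $\int_{\R^2}\rho_0\,dx=0$, and there are sets $\Gamma_n$ such that $\int_{\R^2\setminus\hull\Gamma_n}|\rho_0|\,dx\to0$.
\smallskip

Scenario (A1) contains all the data covered by \eqref{ky}, and allows $\rho_0$ to change sign in $\HH$. Our main result improves the rate in this larger class.

\begin{theorem}\label{thm_odd}
Let $\rho_0$ satisfy (A1). Let $\rho$ be a global smooth solution or, more generally, a global renormalized solution in $\HH$ (Definition~\ref{def}). Let $s>0$.

(a) If $M>0$, then
\begin{equation}\label{main_int}
\int_1^T\frac{t^{1/3}}{\|\rho(t)\|_{\dot H^s}^{1/s}}\,\frac{dt}{t}\le C(s,\rho_0)\log T\quad\text{for all }T\ge2,
\end{equation}
and consequently
\begin{equation}\label{main_pt}
\limsup_{t\to\infty}t^{-s/3}\|\rho(t)\|_{\dot H^s}\ge c(s,\rho_0)>0 .
\end{equation}

(b) If $\rho_0\ge0$ in $\HH$, then in addition $\int_0^\infty\|\rho(t)\|_{\dot H^s}^{-q/s}\,dt<\infty$ for every $q>3$.

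(c) If $M=0$, then $\limsup_{t\to\infty}\|\rho(t)\|_{\dot H^s}=\infty$.
\end{theorem}

The proof of \eqref{main_int} only uses the solution on $[0,T]$. Our second result requires neither a symmetry nor a sign. In it, $\Phi_t$ is the flow map of $u$.

\begin{theorem}\label{thm_nosym}
Let $\rho$ be a global smooth solution.

(a) If $\rho_0$ satisfies (A2) or (A3), then $\limsup_{t\to\infty}\|\rho(t)\|_{\dot H^s}=\infty$ for all $s>\frac12$.

(b) For every $\rho_0$ as in \eqref{standing}, $\sup_{t\le T}\|\nabla\Phi_t\|_{L^\infty}\ge c(\rho_0)T^{1/9}$ for all $T>0$.
\end{theorem}

\begin{remark}
Condition (A2) holds if $\rho_0$ has no zeros outside a compact set. It also holds if $\{\rho_0\ne0\}$ has a component of infinite area, for instance for any nonzero polynomial times a Gaussian. It is generic in the Schwartz space, since for each $n$ the functions having no zero on some circle $\{|x|=r\}$, $r>n$, form an open dense set.

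Condition (A3) holds on a dense subset of the mean zero functions in $C_c^\infty(\R^2)$. Indeed, one can add a small mean zero function that is supported in an annulus around the support and is positive just inside the outer circle.
\end{remark}

\subsection{Optimality of the rate}

The scale $t^{1/3}$ is the classical spreading length of a gravity current in a porous layer \cite{HW}. We construct a patch solution of the full equation that saturates Theorem~\ref{thm_odd}.

\begin{theorem}\label{thm_sharp}
There is a global renormalized solution in $\HH$ of the form $\rho=1_{\{0<x_2<f(x_1,t)\}}$, with $f$ Lipschitz in $x_1$ and $0\not\equiv f(\cdot,0)\in C_c^\infty(\R)$, such that
\[
\|\rho(t)\|_{\dot H^s}\le C(s)(1+t)^{s/3}\quad\text{for all }t\ge0\text{ and }0<s<\tfrac13 .
\]
\end{theorem}

So for renormalized solutions and $s<\frac13$, the limit superior in \eqref{main_pt} can be finite, and Theorem~\ref{thm_odd}(b) fails at $q=3$.

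\begin{remark}
Two questions are not settled here. First, we do not show that the rate is optimal among smooth solutions, or for $s\ge\frac13$. Second, we do not prove that \emph{every} nonzero $\rho_0\in C_c^\infty(\R^2)$ leads to breakdown or to unbounded Sobolev norms. For a compactly supported radial bump, for example, we only obtain Theorem~\ref{thm_nosym}(b). For renormalized solutions and $s<\frac12$ some hypothesis on the data is needed, because the indicator function of a disc falls rigidly with speed $\frac12$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes the class of solutions and quotes the results on the Muskat problem that we need. Section~\ref{sec_odd} contains the two weighted energy estimates and the proof of Theorem~\ref{thm_odd}. Theorems~\ref{thm_nosym} and~\ref{thm_sharp} are proved in Sections~\ref{sec_nosym} and~\ref{sec_patch}.

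\section{Preliminaries on the problem setting}\label{sec_prelim}

\subsection{Norms and renormalized solutions}
We use $\|g\|_{\dot H^s}=\|(-\Delta)^{s/2}g\|_{L^2(\R^2)}$, which may be infinite, and set $m:=\|\rho_0\|_{L^1(\R^2)}$. A density on $\HH$ is identified with its odd extension, to which \eqref{bs} and all norms refer. A hat denotes the Fourier transform in $x_1$ only, $\hat g(k)=\int e^{-ikx_1}g\,dx_1$. We repeatedly use the frequency splitting of Nash \cite{Nash}: for $g\in L^2(\R)$ and $\kappa>0$,
\begin{equation}\label{nash}
\|g\|_{L^2}^2\le\frac\kappa\pi\|\hat g\|_{L^\infty}^2+\frac1{2\pi}\int_{|k|\ge\kappa}|\hat g|^2\,dk .
\end{equation}
The following notion goes back to DiPerna and Lions \cite{DL}.

\begin{definition}\label{def}
Let $\Omega=\R^2$ or $\HH$. A bounded function $\rho\in C([0,\infty);L^1(\Omega))$ is a \emph{renormalized solution in $\Omega$} if, with $u$ given by \eqref{bs},
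\begin{equation}\label{weak}
\frac d{dt}\int_\Omega\beta(\rho)\varphi\,dx=\int_\Omega\beta(\rho)\,u\cdot\nabla\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$ and all Lipschitz $\beta$ with $\beta(0)=0$.
\end{definition}

Smooth solutions are renormalized in $\R^2$. If $\rho_0$ is odd, they stay odd and $u_2=0$ on $\partial\HH$, so they are also renormalized in $\HH$. By reflection, a renormalized solution in $\HH$ is one in $\R^2$.

Since $\|u\|_{L^2}\le\|\rho\|_{L^2}$, we have $\beta(\rho)u\in L^1$, so \eqref{weak} extends to bounded Lipschitz $\varphi$. Taking $\varphi=1$ shows that $\rho(t)$ and $\rho_0$ have the same distribution function on $\Omega$. Taking $\beta=|\cdot|$ and $\varphi=\min(|x|,n)$ gives
\begin{equation}\label{moment}
\int|x||\rho(x,t)|\,dx\le C(\rho_0)(1+t).
\end{equation}
Hence \eqref{weak} holds for all Lipschitz $\varphi$. The choice $\varphi=x_2$ and Plancherel's theorem give the energy identity used in \cite{KY}:
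\begin{equation}\label{energy}
E(t):=\int_\Omega x_2\rho\,dx,\qquad E'(t)=-\|u\|_{L^2(\Omega)}^2 .
\end{equation}

For $g\in H^1_0(\Omega)$ we have $\int_\Omega\nabla\psi\cdot\nabla g=-\int_\Omega\rho\,\partial_1g$. This has two consequences. First, if $\phi=\phi(x_2)$ is Lipschitz and $\phi'\psi\in H_0^1(\Omega)$, then
\begin{equation}\label{weighted}
\frac d{dt}\int_\Omega\rho\phi\,dx=\int_\Omega\rho\,\partial_1(\phi'\psi)\,dx=-\int_\Omega\nabla\psi\cdot\nabla(\phi'\psi)\,dx .
\end{equation}
(The same quadratic form arises in the linearization at stratified states; see e.g.\ \cite{BMN}.) Second, if $\Omega=\HH$, $\zeta\in H^1_0(0,\infty)$ and $b(x_1)=\int_0^\infty\rho\zeta\,dx_2$, then for a.e.\ $k$
\begin{equation}\label{column}
ik\,\hat b(k)=\int_0^\infty\big(k^2\hat\psi\,\zeta+\partial_2\hat\psi\,\zeta'\big)\,dx_2 .
\end{equation}

\subsection{The Muskat problem in the half-plane}
This subsection is only used in Section~\ref{sec_patch}. The interface of a patch $\rho=1_{\{0<x_2<f(x_1,t)\}}$ evolves by
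\begin{equation}\label{muskat}
\partial_tf(x)=\frac1{2\pi}\,PV\!\int_\R\sum_\pm\frac{y\,(f'(x)\pm f'(x-y))}{y^2+(f(x)\pm f(x-y))^2}\,dy ,
\end{equation}
where $x\in\R$ and $f'=\partial_xf$. For $0<\gamma\le1$ let
\[
[g]_\gamma:=\sum_{j=1}^3\sup_{x}\|g^{(j)}\|_{L^2(x-1,x+1)}+\sup_{|x-y|\ge1}\frac{|g(x)-g(y)|}{|x-y|^{1-\gamma}} .
\]
The next statement is contained in \cite[Theorems 1.1 and 1.2(i)]{Z1} and \cite[Theorem 1.3(ii)]{Z2}, after rescaling time by $2\pi$.

\begin{theorem}[Zlato\v s]\label{thm_z}
If $g\ge0$ and $[g]_\gamma<\infty$, then \eqref{muskat} has a classical solution $f\ge0$ with $f(\cdot,0)=g$ on an interval $[0,T)$, where $T\ge c_\gamma\min\{[g]_\gamma^{-4},1\}$. The quantities $[f(t)]_\gamma$ and $\|\partial_tf(t)\|_{W^{1,\infty}}$ are locally bounded on $[0,T)$, and $\sup f(\cdot,t)$ is nonincreasing. If $\|g'\|_{L^\infty}\le\frac3{10}$, then $\|f'(t)\|_{L^\infty}\le\frac3{10}$ on $[0,T)$.
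\end{theorem}

The two terms in \eqref{muskat} are the $x$-derivatives of $\arctan\frac{f(x)\pm f(x-y)}y$, and $\arctan\frac{f(x)}y$ is odd in $y$. So bounded solutions satisfy $\partial_tf=\partial_x\Psi[f]$, where
\[
\Psi[f](x):=\frac1{2\pi}\int_\R\Big(\sum_\pm\arctan\frac{f(x)\pm f(x-y)}y-2\arctan\frac{f(x)}y\Big)dy .
\]
The integrand is a second difference of $\arctan(\cdot/y)$, so its absolute value is at most $C\min\{1,f(x-y)^2/y^2\}$. Thus
\begin{equation}\label{flux}
|\Psi[f](x)|\le C\int_\R\frac{f(z)^2}{f(z)^2+(x-z)^2}\,dz .
\end{equation}
If also $f\in L^1$, integrating the kernel in \eqref{bs} in the vertical variable shows that $\Psi[f](x)=\psi(x,f(x))$, where $\psi$ is the stream function of the odd patch.

\section{Infinite-in-time growth for odd solutions}\label{sec_odd}

For $R>0$ define
\[
\chi_R(x_2):=1-\tanh(x_2/R),\qquad w_R:=-\chi_R'=R^{-1}\cosh^{-2}(x_2/R).
\]
Then $|w_R'|\le2w_R/R$, $\int_\R w_R=2$, and $w_R\ge c/R$ for $|x_2|\le2R$. We begin with the bounded weight, for which no symmetry is needed.

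\begin{lemma}\label{lem_tanh}
Every renormalized solution in $\R^2$ satisfies
\[
\frac d{dt}\int_{\R^2}\rho\tanh(x_2/R)\,dx\le-\frac34\int_{\R^2}w_R|u|^2\,dx+\frac{3m^2}{R^3}.
\]
\end{lemma}

\begin{proof}
By \eqref{bs},
\[
\hat\psi(k,x_2)=\tfrac i2\operatorname{sgn}k\int_\R e^{-|k||x_2-z|}\hat\rho(k,z)\,dz,
\]
so $|\hat\psi|\le m/2$. Applying \eqref{nash} with $\kappa=4/R$ on almost every horizontal line, we get
\[
\int_\R\psi^2\,dx_1\le\frac{m^2}{\pi R}+\frac{R^2}{16}\int_\R|\partial_1\psi|^2\,dx_1 .
\]
In particular $w_R\psi\in H^1(\R^2)$. By \eqref{weighted}, the derivative in question equals $-\int w_R|u|^2-\int w_R'\psi\,\partial_2\psi$. Finally,
\[
\int|w_R'\psi\,\partial_2\psi|\le\frac14\int w_R|\partial_2\psi|^2+\frac4{R^2}\int w_R\psi^2\le\frac14\int w_R|u|^2+\frac{8m^2}{\pi R^3}.\qedhere
\]
\end{proof}

For a solution in $\HH$ the mass $M$ is conserved and $\rho\tanh(x_2/R)$ is even in $x_2$. The lemma therefore gives
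\begin{equation}\label{lowmass}
\int_\HH\rho(t)\chi_R\,dx\ge\int_\HH\rho_0\chi_R\,dx+\frac38\int_0^t\!\!\int_{\R^2}w_R|u|^2\,dx\,dt'-\frac{3m^2t}{2R^3}.
\end{equation}

Next we use the logarithmic weight. For a graph patch, $\int_\HH\rho\log x_2=\int(f\log f-f)$ is the familiar entropy of thin film equations. It turns out to be monotone for all odd solutions, whatever their sign. For $0<\eps\le1$ put
\[
y:=x_2+\eps,\qquad v:=\psi/y,\qquad D_\eps(t):=\int_\HH y|\nabla v|^2\,dx .
\]

\begin{lemma}\label{lem_log}
Every renormalized solution in $\HH$ satisfies $\frac d{dt}\int_\HH\rho\log y\,dx=-D_\eps(t)$. Moreover,
\[
\int_0^TD_\eps\,dt\le C(\rho_0)\log\frac{2+T}\eps .
\]
If $\rho_0\ge0$ in $\HH$, then $\int_0^\infty D_\eps\,dt\le C(\rho_0)\log(2/\eps)$.
\end{lemma}

\begin{proof}
Since $\psi$ is odd in $x_2$ and $\nabla\psi\in L^2$, Hardy's inequality gives $v\in H^1_0(\HH)$. By \eqref{weighted}, the derivative equals
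\[
-\int_\HH\nabla(yv)\cdot\nabla v=-D_\eps-\int_\HH v\,\partial_2v=-D_\eps .
\]
We have $|\log y|\le\log(1/\eps)+\log(1+x_2)$. Jensen's inequality and \eqref{moment} give $\int_\HH|\rho(t)|\log(1+x_2)\le C\log(2+t)$, and the first bound follows. If $\rho_0\geq 0$, we use instead $\int_\HH\rho(T)\log y\ge M\log\eps$.
\end{proof}

The following proposition is the key step. It says that a density with net mass below height $R$ either dissipates quickly or varies on vertical scales of order at most $1/R$.

\begin{proposition}\label{prop_key}
For $s,\mu>0$ there are $c_0,C_0>0$, depending only on $s,\mu,\rho_0$, with the following property. Let $\rho$ be a renormalized solution in $\HH$, and let $\lambda>0$, $R\ge1$ and $0<\eps\le\min\{1,c_0/\lambda\}$. At any time when $\|\rho\|_{\dot H^s}\le\lambda^s$ and $\int_\HH\rho\chi_R\,dx\ge\mu$, we have
\begin{equation}\label{key}
\frac1\lambda\le C_0\Big(\frac1R+R^2D_\eps\Big).
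\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta:=\chi_R-(1-x_2/\eps)_+\in H^1_0(0,\infty)$ and $b(x_1):=\int_0^\infty\rho\zeta\,dx_2$. We bound $\|b\|_{L^2}$ from above and from below.

\emph{Upper bound.} Set $d(k)^2:=\int_0^\infty y(|\partial_2\hat v|^2+k^2|\hat v|^2)\,dx_2$, so that $\int d^2\,dk=2\pi D_\eps$. Inserting $\psi=yv$ in \eqref{column} gives
\[
|k||\hat b|\le\int_0^\infty\big(k^2y|\hat v||\zeta|+y|\partial_2\hat v||\zeta'|\big)dx_2+\frac1\eps\int_0^\eps|\hat v|\,dx_2+\int_0^\infty w_R|\hat v|\,dx_2 .
\]
Since $\int y\zeta^2\le CR^2$ and $\int y(\zeta')^2\le C$, the first integral is at most $Cd(|k|R+1)$. Since $\hat v(k,0)=0$, the second term is at most $\int_0^\eps|\partial_2\hat v|\le d\,(\int_0^\eps y^{-1})^{1/2}\le d$. For the third, we use $w_R\le4R^{-1}e^{-2x_2/R}$ and integrate by parts:
\[
\int_0^\infty w_R|\hat v|\,dx_2\le\frac4R\int_0^\infty x_2e^{-2x_2/R}\Big(|\partial_2\hat v|+\frac2R|\hat v|\Big)dx_2\le Cd\Big(1+\frac1{|k|R}\Big).
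\]
Hence $|\hat b(k)|\le CR\,d(k)$ for $|k|\ge1/R$. Also $|\hat b|\le m$, because $|\zeta|\le1$. Now \eqref{nash} with $\kappa=1/R$ yields
\begin{equation}\label{bup}
\|b\|_{L^2}^2\le m^2/R+CR^2D_\eps .
\end{equation}

\emph{Lower bound.} For $\theta>0$ let
\[
\ell(x_1):=\int_\R|\rho|\,dx_2,\qquad J:=\{\ell>\theta^2/\lambda\},\qquad\text{so that }|J|\le m\lambda/\theta^2 .
\]
Apply \eqref{nash} in the variable $x_2$ with $\kappa=\lambda/\theta$, and integrate over $x_1\notin J$. This gives
\[
\int_{J^c\times\R}\rho^2\,dx\le\frac\lambda\theta\int_{J^c}\ell^2\,dx_1+\Big(\frac\theta\lambda\Big)^{2s}\|\rho\|_{\dot H^s}^2\le\theta m+\theta^{2s}.
\]
Choose $a>0$ with $\int_{\{|\rho_0|\le a\}}|\rho_0|\le\mu/8$. The same bound holds for $\rho$, which has the same distribution function. Then fix $\theta$ with $(\theta m+\theta^{2s})/a\le\mu/8$. Since $|\rho|\le\rho^2/a$ where $|\rho|>a$, we obtain $\int_{J^c\times\R}|\rho|\le\mu/4$. Therefore
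\[
\int_Jb\,dx_1\ge\mu-\frac\mu4-\eps|J|\,\|\rho_0\|_{L^\infty}\ge\frac\mu2
\]
if $c_0$ is small. By Cauchy--Schwarz, $\|b\|_{L^2}^2\ge\mu^2/(4|J|)\ge c/\lambda$. Together with \eqref{bup}, this proves \eqref{key}.
\end{proof}

For the case $M=0$, and for the next section, we need a localized form of the interpolation argument behind \eqref{ky}.

\begin{lemma}\label{lem_loc}
Let $s,a>0$, $R\ge1$, and let $\rho\in L^1\cap L^\infty(\R^2)$ satisfy $\|\rho\|_{L^1}\le m$, $\|\rho\|_{H^s}\le K$ and $\|\rho\|_{L^2(|x_2|\le R)}\ge a$. Then
\[
\int_{|x_2|\le2R}|u|^2\,dx\ge c(s,a,m)K^{-4/s}.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Put $\eta_R=\eta(x_2/R)$ and $g=\eta_R\rho$, so that $\|g\|_{H^s}\le CK$. Since
\[
\partial_1g=-\nabla\cdot(\eta_R\nabla\psi)+\eta_R'\partial_2\psi,
\]
we have $\|\partial_1g\|_{H^{-1}}\le CU$, where $U=\|u\|_{L^2(|x_2|\le2R)}$. For $\Lambda\ge1$ and $\kappa>0$, split the frequency plane into $\{|\xi|>\Lambda\}$, $\{|\xi|\le\Lambda,\ |\xi_1|<\kappa\}$ and the rest. This gives
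\[
a^2\le\|g\|_{L^2}^2\le C\big(\Lambda^{-2s}K^2+\kappa\Lambda m^2+\Lambda^2\kappa^{-2}U^2\big).
\]
Take $\Lambda=C'K^{1/s}$ and $\kappa=c'/\Lambda$, with $C'$ large and $c'$ small. Then $\Lambda\geq1$ because $K\ge a$, and the first two terms contribute at most $a^2/2$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_odd}}}]
Write $N(t):=\|\rho(t)\|_{\dot H^s}^{1/s}$, and note that $\int_\HH\rho_0\chi_R\to M$ as $R\to\infty$.

(a) By \eqref{lowmass}, there is $A=A(\rho_0)\ge1$ such that $\int_\HH\rho(t)\chi_R\ge M/2$ for all $t\ge1$ and $R=At^{1/3}$. Fix $T\geq2$, and take $\mu=M/2$ and $\eps=1/T$. We claim that for $1\le t\le T$,
\[
\frac1{N(t)}\le C\big(t^{-1/3}+t^{2/3}D_{1/T}(t)\big).
\]
If $N(t)\le c_0T$, this is Proposition~\ref{prop_key} with $\lambda=N(t)$. Otherwise it is immediate, as $1/T\le t^{-1/3}$. Multiplying by $t^{-2/3}$, integrating, and using Lemma~\ref{lem_log} gives \eqref{main_int}. If $N(t)\le\theta t^{1/3}$ for all large $t$, then \eqref{main_int} forces $\theta\ge1/C$. This proves \eqref{main_pt}.

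(b) Now $M>0$, $\rho\ge0$ in $\HH$, and $\chi_R\ge1-x_2/R$. By \eqref{energy},
\[
\int_\HH\rho(t)\chi_R\ge M-E(0)/R\ge M/2
\]
for all $t$, once $R$ is large. For large $\lambda$, apply Proposition~\ref{prop_key} with $R=2C_0\lambda$ and $\eps=c_0/\lambda$. It gives $D_\eps(t)\ge c\lambda^{-3}$ whenever $N(t)\le\lambda$. By Lemma~\ref{lem_log},
\[
|\{t\geq 0:N(t)\le\lambda\}|\le C\lambda^3\log\lambda .
\]
Also $N(t)\ge c>0$, because $\|\rho_0\|_{L^2}^2\le C\Lambda^2m^2+(N(t)/\Lambda)^{2s}$ for every $\Lambda>0$. Summing over dyadic $\lambda$ shows that $\int_0^\infty N^{-q}\,dt<\infty$ for $q>3$.

(c) Suppose the conclusion fails. After a shift in time, $N(t)\le\lambda$ for all $t\ge0$. Below, constants may depend on $\lambda$ but not on $R$, which is large.

By \eqref{moment}, $\int_{|x_2|>R}\rho^2\le C(1+t)/R$. So there is $\sigma>0$ such that $\|\rho(t)\|_{L^2(|x_2|\le R)}\ge\frac12\|\rho_0\|_{L^2}$ for $t\le\sigma R$. At these times Lemma~\ref{lem_loc} gives $\int w_R|u|^2\ge c/R$. Hence, for some $\mu>0$, the dissipation term in \eqref{lowmass} is at least $3\mu$ when $t\ge\sigma R$.

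Since $M=0$, the first term on the right of \eqref{lowmass} is at least $-\mu$. It follows that, for some $\sigma'>0$,
\[
\int_\HH\rho(t)\chi_R\,dx\ge\mu\quad\text{for }\sigma R\le t\le\sigma'R^3 .
\]
Proposition~\ref{prop_key} with $\eps=\min\{1,c_0/\lambda\}$ gives $D_\eps\ge cR^{-2}$ on this interval. Lemma~\ref{lem_log} then gives $cR\le C\log R$, which is false for large $R$.
\end{proof}

\section{Growth without symmetry}\label{sec_nosym}

In this section $\rho$ is a smooth solution. Thus $\Phi_t$ is an area preserving $C^1$ diffeomorphism, and $\rho(\Phi_t(x),t)=\rho_0(x)$. The idea is that a part of the fluid without small scales must move vertically at a definite speed, by Lemmas~\ref{lem_tanh} and~\ref{lem_loc}, whereas a region of large area can only move slowly. Indeed, for a bounded set $G$ of positive measure, the mean value $y_G(t)$ of $x_2$ over $\Phi_t(G)$ satisfies
\begin{equation}\label{slow}
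|y_G'(t)|\le\frac1{|G|}\int_{\Phi_t(G)}|u_2|\,dx\le|G|^{-1/2}\|\rho_0\|_{L^2}.
\end{equation}
We define the \emph{height} of a set as the diameter of its projection on the $x_2$-axis.

\begin{proposition}\label{prop_conf}
Let $s>0$, and let $B$ be a disc on which $\rho_0\not\equiv0$. There is $C_1=C_1(s,\rho_0,B)$ with the following property. Let $G$ be a bounded measurable set with $B\subset G\subset\{|x_2|\le h\}$. Suppose that for all $t\le T$, $\|\rho(t)\|_{H^s}\le K$ and $\Phi_t(G)$ has height at most $h$. If $|G|\ge C_1K^{8/s}$, then
\[
T\le C_1K^{4/s}(h+K^{2/s}).
\]
\end{proposition}

\begin{proof}
Let $a=\|\rho_0\|_{L^2(B)}\le K$, and set
\[
R:=2h+AK^{2/s}+T|G|^{-1/2}\|\rho_0\|_{L^2},
\]
where $A$ is large, so that in particular $R\ge1$. By \eqref{slow}, $\Phi_t(B)\subset\{|x_2|\le R\}$ for $t\le T$. So Lemma~\ref{lem_loc} applies at all these times. Integrating Lemma~\ref{lem_tanh}, we obtain
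\[
TK^{-4/s}\le CR\int_0^T\!\!\int w_R|u|^2\,dx\,dt\le C\big(R+TR^{-2}\big).
\]
If $A$ and $C_1$ are large, both $CTR^{-2}$ and $CT|G|^{-1/2}\|\rho_0\|_{L^2}$ are at most $\frac13TK^{-4/s}$. The claim follows.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_nosym}}}]
(a) Suppose the conclusion fails for some $s>\frac12$. The hypotheses are preserved by the flow, so after a shift in time $\|\rho(t)\|_{H^s}\le K$ for all $t\ge0$.

We first bound heights by a projection argument, similar to the one used for bubbles in \cite{KY}. Let $\Gamma$ be compact and connected, with $|\rho_0|\ge\gamma>0$ on $\Gamma$. The projection of $\Phi_t(\Gamma)$ on the $x_2$-axis is an interval. For a.e.\ $x_2$ in it, the Sobolev embedding gives $\gamma^2\le C\|\rho(\cdot,x_2,t)\|_{H^s(\R)}^2$. Integrating in $x_2$ bounds the length of the interval. Homeomorphisms of the plane map hulls to hulls, and taking the hull does not change the height. Hence
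\begin{equation}\label{height}
\Phi_t(\hull\Gamma)\text{ has height at most }CK^2\gamma^{-2}\text{ for all }t\geq 0.
\end{equation}

In scenario (A2), let $B$ be a closed disc centered at $x_0$ on which $\rho_0$ has no zero. Put $G=B\cup\hull\Gamma_n$, with $n$ so large that $|G|\ge C_1K^{8/s}$. Both pieces contain $x_0$, so by \eqref{height} the height of $\Phi_t(G)$ is bounded uniformly in $t$. Proposition~\ref{prop_conf} then bounds $T$, which is arbitrary. This is a contradiction.

In scenario (A3), Lemma~\ref{lem_loc} with $R\to\infty$ gives $\|u(t)\|_{L^2}^2\ge c>0$. By \eqref{energy} with $\Omega=\R^2$, $E(t)\le E(0)-ct$. Let $G=\hull\Gamma_n$ and $\eps_n=\int_{G^c}|\rho_0|$. For large $n$, $|G|$ is bounded below independently of $n$. Since $\rho_0$ has mean zero, $|\int_G\rho_0|\le\eps_n$. So \eqref{slow} and \eqref{height} give
\[
\Big|\int_{\Phi_t(G)}x_2\rho\,dx\Big|\le C_n+\eps_n|y_G(t)|\le C_n'+C\eps_nt .
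\]
On the complement,
\[
\Big|\frac d{dt}\int_{\Phi_t(G^c)}x_2\rho\,dx\Big|\le\|u\|_{L^2}\|\rho_0\|_{L^2(G^c)}\le C\eps_n^{1/2}.
\]
Dividing by $t$ and letting $t\to\infty$, we find $c\le C(\eps_n+\eps_n^{1/2})$ with $C$ independent of $n$. This is impossible for large $n$.

(b) Let $L=\sup_{t\le T}\|\nabla\Phi_t\|_{L^\infty}\ge1$. Since $\det\nabla\Phi_t=1$, the same bound holds for $\nabla\Phi_t^{-1}$. Thus $\|\rho(t)\|_{H^1}\le CL$. Apply Proposition~\ref{prop_conf} with $s=1$, with $G$ the disc of radius $r=C'L^4$ centered at the origin ($C'$ large), and with $h=2rL$. It gives $T\le CL^9$.
\end{proof}

\section{A spreading patch solution}\label{sec_patch}

We prove Theorem~\ref{thm_sharp}. Smooth interfaces touching the bottom can become singular even when their slope is small \cite{Z2}. We therefore construct a Lipschitz solution, by alternating the evolution of Theorem~\ref{thm_z} with mollification. Let $\mathcal X$ be the set of functions $g:\R\to[0,1]$ with Lipschitz constant at most $\frac3{10}$. Fix $f_0\in\mathcal X\cap C_c^\infty(\R)$ with $\int f_0=1$.

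\begin{proposition}\label{prop_exist}
There is $f$ with $f(\cdot,0)=f_0$, $f(\cdot,t)\in\mathcal X$ and $\int f(x,t)\,dx=1$ for all $t\ge0$, such that $\rho=1_{\{0<x_2<f(x_1,t)\}}$ is a renormalized solution in $\HH$.
\end{proposition}

\begin{proof}
\emph{Approximation.} Let $j_\nu$ be a standard even, nonnegative mollifier at scale $\nu<1$. For $g\in\mathcal X$, the function $\tilde g(x)=\nu^{-1}(j_\nu*g)(\nu x)$ has derivatives of orders $1,2,3$ bounded by a universal constant. Moreover,
\[
|\tilde g(x)-\tilde g(y)|\le\min\{|x-y|,\nu^{-1}\}\le\nu^{-\gamma}|x-y|^{1-\gamma}.
\]
Thus $[\tilde g]_{1/10}\le C\nu^{-1/10}$. Equation \eqref{muskat} is invariant under $f\mapsto\nu f(\cdot/\nu,\cdot/\nu)$. By Theorem~\ref{thm_z}, the solution with datum $j_\nu*g$ therefore exists, and stays in $\mathcal X$, for a time $c\nu^{7/5}$. For small $\nu$ this exceeds $\tau:=\nu^{3/2}$.

Define $f^\nu$ on $[n\tau,(n+1)\tau)$, $n=0,1,\dots$, as the solution starting from $j_\nu*f^\nu(n\tau-)$, where $f^\nu(0-)=f_0$. For $\varphi\in C_c^\infty(\R)$, each mollification changes $\int f^\nu\varphi$ by at most $\|j_\nu*\varphi-\varphi\|_{L^1}\le C_\varphi\nu^2$. Hence
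\[
\int f^\nu(t)\varphi\,dx=\int f_0\varphi\,dx-\int_0^t\!\!\int\Psi[f^\nu]\varphi'\,dx\,dt'+O\big(\nu^2+t\nu^{1/2}\big).
\]
By \eqref{flux}, $\Psi$ is uniformly bounded on $\mathcal X$, so the time integral is uniformly Lipschitz in $t$. Together with the Lipschitz bound in $x$, this gives a sequence $\nu\to0$ along which $f^\nu(t)\to f(t)\in\mathcal X$ locally uniformly in $x$, for every $t$. The limit is continuous in $(x,t)$. By dominated convergence $\Psi[f^\nu]\to\Psi:=\Psi[f]$ pointwise. So $\partial_tf=\partial_x\Psi$ in distributions, and $f(\cdot,0)=f_0$.

\emph{Mass.} Let $\omega_L=(1+x^2/L^2)^{-1}$ with $L\ge1$, so that $|\omega_L'|\le\omega_L/L$. The semigroup property of the Poisson kernel gives
\[
\int_\R\frac{a^2}{a^2+(x-z)^2}\,\omega_L(x)\,dx\le2\pi a\,\omega_L(z)\quad\text{for }0<a\le L .
\]
With \eqref{flux}, we get $|\frac d{dt}\int f\omega_L|\le CL^{-1}\int f\omega_L$. Gronwall's inequality and $L\to\infty$ yield $\int f(t)=1$. By Scheff\'e's lemma, $f\in C([0,\infty);L^1)$.

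\emph{The equation for $\rho$.} Let $\varphi\in C_c^\infty(\R^2)$. We mollify $\partial_tf=\partial_x\Psi$ in $x$, apply the chain rule, and pass to the limit, using that $f'$ and $\Psi$ are bounded. This gives
\[
\frac d{dt}\int_\R\int_0^{f}\varphi\,dx_2\,dx_1=-\int_\R\Psi\,\frac{d}{dx_1}\big[\varphi(x_1,f(x_1,t))\big]dx_1 .
\]
The function $\psi$ is continuous and belongs to $H^1_{loc}$. It equals $\Psi$ on the graph of $f$ and $0$ on the axis. Also $u\cdot\nabla\varphi=-\nabla\cdot(\psi\nabla^\perp\varphi)$. By the divergence theorem, the right side above equals $\int_\HH\rho\,u\cdot\nabla\varphi$. Since $\beta(\rho)=\beta(1)\rho$ in $\HH$, \eqref{weak} holds.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_sharp}}}]
Take the solution from Proposition~\ref{prop_exist}. Its potential energy is $E=\frac12\int f^2\in(0,\frac12]$, and $E'=-\delta$ with $\delta:=\|u\|_{L^2(\HH)}^2$. We claim that
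\begin{equation}\label{diss}
\delta\ge cE^4 .
\end{equation}
Let $\zeta(x_2)=\min\{x_2,E\}$ on $[0,1]$, let $\zeta$ decrease linearly to $0$ on $[1,2]$, and let $\zeta=0$ afterwards. Then $\int\zeta^2\le E$ and $\int(\zeta')^2\le2E$. The function $b=\int_0^f\zeta\,dx_2$ satisfies $0\le b\le Ef$ everywhere, and $b\ge Ef/2$ where $f\ge E$. Since $\int_{\{f<E\}}f^2\le E$, we have $\int_{\{f\ge E\}}f^2\ge E$. Therefore
\[
\|b\|_{L^2}^2\ge E^3/4,\qquad|\hat b|\le E .
\]
By \eqref{column} and Cauchy--Schwarz,
\[
|\hat b(k)|^2\le E\,(1+2k^{-2})\int_0^\infty\big(k^2|\hat\psi|^2+|\partial_2\hat\psi|^2\big)dx_2 .
\]
Now \eqref{nash} with $\kappa=E/4$ gives $E^3/4\le E^3/(4\pi)+C\delta/E$, which proves \eqref{diss}.

It follows that $E(t)\le C(1+t)^{-1/3}$. Hence
\[
\int_t^{2t}\delta^{1/2}\,dt'\le(tE(t))^{1/2}\le Ct^{1/3},
\]
and summing over dyadic intervals gives $\int_0^t\delta^{1/2}\le Ct^{1/3}$. Testing \eqref{weak} with $\varphi=\min\{x_1^2,n\}$ shows that $\frac d{dt}(\int_\HH\rho\varphi)^{1/2}\le\delta^{1/2}$. Letting $n\to\infty$, we conclude that
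\begin{equation}\label{second}
\int_\R\Big(1+\frac{x^2}{L^2}\Big)f(x,t)\,dx\le C,\qquad L:=(1+t)^{1/3}.
\end{equation}

It remains to estimate the norm of the odd patch. For $r>0$ and $j=1,2$,
\[
\|\rho(\cdot+re_j)-\rho\|_{L^2(\R^2)}^2\le C\int_\R\min\{f,r\}\,dx .
\]
For $j=2$ this is clear on each vertical line. For $j=1$ it follows from $|f(x+r)-f(x)|\le\min\{f(x+r)+f(x),r\}$. Thus, for $0<s<\frac12$,
\[
\|\rho\|_{\dot H^s}^2\le C\sum_{j=1}^2\int_0^\infty\|\rho(\cdot+re_j)-\rho\|_{L^2}^2\,\frac{dr}{r^{1+2s}}\le C\int_\R f^{1-2s}\,dx .
\]
By H\"older's inequality and \eqref{second},
\[
\int_\R f^{1-2s}\,dx\le C\Big(\int_\R\Big(1+\frac{x^2}{L^2}\Big)^{-\frac{1-2s}{2s}}dx\Big)^{2s}\le CL^{2s},
\]
where the integral converges because $s<\frac13$. This proves the theorem.
\end{proof}

\end{document}
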